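\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bk}{\boldsymbol{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\begin{document}
\title{On interpolation and weak defectiveness of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 15A69}
\keywords{Segre-Veronese varieties, weak defectiveness, contact loci, identifiability}

\begin{abstract}
A projective variety is $h$-weakly defective when a general hyperplane touching it at $h$ general points has a contact locus of positive dimension. Freire, Casarotti and Massarenti studied this property and its tangential variants for Segre-Veronese varieties by degenerating osculating spaces. We give a short elementary proof of their main theorems, with a larger bound on $h$. The tangent hyperplanes are obtained by substituting interpolating polynomials into explicit quadratic forms.
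\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety $X\subset\p^N$ is \textit{$h$-identifiable} when a general linear combination of $h$ of its points determines those points. For varieties of rank one tensors this is the uniqueness of tensor decompositions, on which many applications rely \cite{KB09}.

The usual way to prove identifiability is to exclude weak defectiveness \cite{CC02}, \cite{Me06}, or tangential weak defectiveness \cite{CO12}. Freire, Casarotti and Massarenti \cite{FCM20} joined the two notions by a scale of conditions, called \textit{$(h,s)$-tangential weak defectiveness}, which concern linear spaces of dimension $s$ tangent to $X$ at $h$ general points. The definitions are recalled in Section \ref{sec-prel}.

Fix tuples of positive integers $\bn=(n_1,\dots,n_r)$ and $\bd=(d_1,\dots,d_r)$ with $n_1\leq\dots\leq n_r$ and $d_1+\dots+d_r\geq 2$. From now on $X=SV^{\bn}_{\bd}\subset\p^N$ is the image of $\p^{n_1}\times\dots\times\p^{n_r}$ under the forms of multidegree $\bd$, and
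$$
N=\prod_{i=1}^r\binom{n_i+d_i}{n_i}-1,\qquad n=n_1+\dots+n_r,\qquad m=n_1+\dots+n_{r-1}.
$$
Our aim is to give a simple proof of the two main theorems of \cite{FCM20}. The first is the following.

\begin{thm}[{\cite[Theorem 1.1]{FCM20}}]\label{main1}
Set $d=\min\{d_1,\dots,d_r\}$.
\begin{itemize}
\item[(i)] For $r,d\geq 2$ and $h\leq (n_1+1)^{\lfloor\log_2 d\rfloor}$, the variety $X$ is neither $h$-weakly defective nor $h$-defective.
\item[(ii)] $X$ is $1$-weakly defective exactly when $d_r=1$ and $n_r>m$.
\item[(iii)] For $d_r=1$, $n_r>m$ and $s\leq\prod_{i=2}^r\binom{n_i+d_i}{n_i}-n_rm$, the variety $X$ is not $(1,s)$-tangentially weakly defective.
\item[(iv)] For $\bn=(1,n_2)$ and $\bd=(d_1,1)$, the variety $X$ is $(1,s)$-tangentially weakly defective exactly when $s>d_1(n_2+1)$.
\end{itemize}
\end{thm}

The introduction of \cite{FCM20} omits the hypothesis $r,d\geq2$ in (i) and interchanges the two degrees in (iv). Remark \ref{printed} shows that these corrections are necessary. When $d=1$ the bound in (i) leaves only $h=1$, which is settled by (ii).

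The second theorem involves the function $h_q$ of \cite[Definition 3.4]{FCM20}. For $t\geq 0$ it is given by
$$
h_q(t)=\sum_{\mu\in M}q^{\mu},\quad\text{where}\quad\Big\lfloor\frac{t+1}{2}\Big\rfloor=\sum_{\mu\in M}2^{\mu}\quad\text{is the binary expansion.}
$$

\begin{thm}[{\cite[Theorem 1.2]{FCM20}}]\label{main2}
Suppose that $n_1=d_1=1$, and set $d=\min\{d_2,\dots,d_r\}-1$. For $h<h_{n_2+1}(d)$ the variety $X$ is $h$-identifiable, and it is neither $h$-tangentially weakly defective nor $h$-defective.
\end{thm}

We deduce both theorems from a single statement. Set
$$
k_i=\Big\lfloor\frac{d_i}{2}\Big\rfloor,\qquad
\beta=\prod_{i=1}^r\binom{n_i+k_i}{n_i}-\sum_{i\,:\,d_i\geq2}n_i .
$$

\begin{thm}\label{main}
Let $1\leq h\leq\beta$. Then $h(n+1)-1<N$ and $X$ is not $h$-defective. For $h(n+1)-1\leq s\leq N-1$, the variety $X$ is $(h,s)$-tangentially weakly defective if and only if
$$
d_r=1\quad\text{and}\quad n_r>(N-s)m.
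$$
\end{thm}

The idea, carried out in Section \ref{sec-int}, is to place one of the $h$ points at the origin of an affine chart. We correct each coordinate $z_a$ by terms of higher order, so as to get a polynomial $f_a$ vanishing at all $h$ points. For a quadratic form $Q$, the polynomial $Q(f_1,\dots,f_n)$ is then singular at all the points, and it has the same Hessian as $Q$ at the origin. It remains to choose $Q$ and, in Section \ref{sec-SV}, to compare the bounds.

This replaces the degenerations of osculating spaces in \cite{FCM20}, the osculating regularity theorems on which they rest, the appeal to the existence of hyperdeterminants, and the separate argument for products with $\p^1$. We quote only Terracini's lemma and, for the identifiability in Theorem \ref{main2}, the standard criterion stated in Section \ref{sec-prel}.

The ingredients have precedents. Testing contact loci with Hessians is classical, and the version with several Hessians is used in \cite{COV14}. Theorem \ref{main1}(ii), and with it the case $c=1$ of Lemma \ref{quadrics}, goes back to \cite{GKZ94} and \cite{WZ94}. Squares of forms of half the degree through general points are used to study nonnegative polynomials in \cite{BIK15}. The closest results on tensors come from splitting the degree in two. Following \cite{IK99}, identifiability is proved by flattenings in \cite[Section 3]{MMS18}, for $h<\beta$ when the $n_i$ are equal and all $d_i\geq2$. Products of sections give non defectiveness and identifiability in \cite[Theorem 1.1]{BBC18}. What we add is that such products also control the contact loci, for every $s$ and in the presence of factors of degree one.

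Finally, we mention that identifiability is known in a much larger range when all $d_i\geq3$. This follows from the non defectiveness theorems of \cite{ABGO24}, \cite{Ba24}, combined with \cite{BBC18}, \cite{CM23} or \cite{MM24}. These results lie considerably deeper, and we do not need them.

\section{Contact loci, Hessians and identifiability}\label{sec-prel}
The ground field is $\C$. Let $p_1,\dots,p_h\in X$ be general points, and set $T=\langle T_{p_1}X,\dots,T_{p_h}X\rangle$. Terracini's lemma \cite{Te11} states that the $h$-secant variety of $X$ has dimension $\dim T$. Thus $X$ is \textit{$h$-defective} when $\dim T<\min\{h(n+1)-1,N\}$.

\begin{Definition}
Let $\dim T\leq s\leq N-1$, and let $\Pi$ be general among the linear spaces of dimension $s$ containing $T$. We call $X$ \textit{$(h,s)$-tangentially weakly defective} if some $p_j$ is not an isolated point of $\{p\in X\:|\:T_pX\subseteq\Pi\}$. For $s=N-1$ one says \textit{$h$-weakly defective}, and for $s=\dim T$ one says \textit{$h$-tangentially weakly defective}.
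\end{Definition}

An irreducible non-degenerate projective variety which is not $h$-tangentially weakly defective is $h$-identifiable, see \cite[Proposition 2.4]{CO12} and \cite[Proposition 14]{CM23}.

We work in the chart $\C^n=\C^{n_1}\times\dots\times\C^{n_r}$ of $X$. Its coordinates $z_1,\dots,z_n$ form $r$ consecutive \textit{blocks}, of sizes $n_1,\dots,n_r$. Let $V_{\bd}$ be the space of polynomials of degree at most $d_i$ in the $i$-th block for every $i$, and define $V_{\bk}$ in the same way for $\bk=(k_1,\dots,k_r)$. Then $\beta$ is the number of monomials in $V_{\bk}$ whose total degree is not one. In particular $\beta\geq1$.

The space $V_{\bd}$ is invariant under translations, and it is identified with the space of linear forms on $\p^N$. A form $F\in V_{\bd}$ vanishes on $T_pX$ if and only if it is \textit{singular} at $p$, that is, $F$ and its first partial derivatives vanish at $p$. Hence the linear equations of $T$ form the space
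$$
L=\{F\in V_{\bd}\:|\:F\text{ is singular at }p_1,\dots,p_h\}.
$$
A general $\Pi\supseteq T$ of codimension $c=N-s$ is cut out by a general tuple $(F_1,\dots,F_c)\in L^c$. In the chart, it is tangent to $X$ exactly at the common singular points of $F_1,\dots,F_c$.

\begin{Lemma}\label{hessian}
Let $1\leq c\leq\dim L$. Suppose that for each $j$ there are $F_1,\dots,F_c\in L$, possibly depending on $j$, whose Hessian matrices at $p_j$ have trivial common kernel. Then $X$ is not $(h,N-c)$-tangentially weakly defective.
\end{Lemma}
\begin{proof}
The condition at $p_j$ says that the Jacobian matrix of the $cn$ polynomials $\partial F_l/\partial z_a$ has rank $n$ at $p_j$. It defines a Zariski open subset of the vector space $L^c$, nonempty by hypothesis. So a general tuple satisfies it at all the $p_j$ at once, and then each $p_j$ is an isolated common zero of the $\partial F_l/\partial z_a$.
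\end{proof}

\section{Interpolation and weak defectiveness}\label{sec-int}
The following lemma reduces the problem from $h$ points to one.

\begin{Lemma}\label{interp}
Let $h\leq\beta$, and let $p_2,\dots,p_h\in\C^n$ be general. For every homogeneous $P\in V_{\bd}$ of degree $0$, $1$ or $2$ there is an $F\in V_{\bd}$, singular at $p_2,\dots,p_h$, of the form
$$
F=P+\text{terms of higher degree}.
$$
\end{Lemma}
\begin{proof}
Let $K\subset V_{\bk}$ be spanned by the monomials of total degree at least two. Since $\dim K=\beta-1\geq h-1$, the general points $p_2,\dots,p_h$ impose independent conditions on $K$: each can be chosen outside the zero locus of a nonzero element of $K$ vanishing at the previous ones. Put $z_0=1$. For $a=0,\dots,n$ we can therefore find $g_a\in K$ such that
$$
f_a=z_a-g_a
$$
vanishes at $p_2,\dots,p_h$.

By linearity we may assume that $P=z_az_b$ with $0\leq a,b\leq n$. Take $F=f_af_b$. It is singular at $p_2,\dots,p_h$, and its part of lowest degree is $P$. It remains to check its degree in the $i$-th block. If $d_i\geq2$, both factors have degree at most $k_i$ in this block, and $2k_i\leq d_i$. If $d_i=1$, then $g_a$ and $g_b$ do not involve this block, so $F$ has the same degree in it as $P$. Hence $F\in V_{\bd}$.
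\end{proof}

Next we choose the quadratic forms. Note that a product of two variables from different blocks always lies in $V_{\bd}$. We write $x_1,\dots,x_m$ for the variables of the first $r-1$ blocks, and $y_1,\dots,y_{n_r}$ for those of the last one.

\begin{Lemma}\label{quadrics}
Let $c\geq1$. If $d_r\geq2$ or $n_r\leq cm$, there are quadratic forms $Q_1,\dots,Q_c\in V_{\bd}$ whose Hessian matrices have trivial common kernel.
\end{Lemma}
\begin{proof}
Suppose first that $n_r\leq m$. Every block then has size at most $e=\lfloor n/2\rfloor$, so variables whose indices differ by at least $e$ lie in different blocks. Take all the $Q_l$ equal to
$$
\sum_{a=1}^e z_az_{a+e}\quad\text{if }n=2e,\qquad\quad
\sum_{a=1}^e z_az_{a+e}+z_n(z_1+z_{e+1})\quad\text{if }n=2e+1.
$$
This form is nondegenerate, being a sum of nondegenerate forms of type $uv$ or $uv+vw+wu$ in disjoint sets of variables.

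If $n_r>m$ and $d_r\geq2$, take all the $Q_l$ equal to the nondegenerate form $\sum_{a\leq m}x_ay_a+\sum_{a>m}y_a^2$.

In the remaining case $m<n_r\leq cm$. Take $Q_l=\sum_{a=1}^m x_ay_{(l-1)m+a}$, where $y_b=0$ for $b>n_r$. The common kernel is the common zero locus of the partial derivatives of the $Q_l$, and every variable occurs among these derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation taking any one $p_j$ to the origin, the other points are still general. So Lemma \ref{interp} applies at each $p_j$.

By the lemma in degrees $0$ and $1$, an element of $V_{\bd}$ can be given any value and gradient at $p_j$ while being singular at the other points. Hence $L$ has codimension $h(n+1)$ in $V_{\bd}$. Thus $\dim T=h(n+1)-1$, and $X$ is not $h$-defective.

By the lemma in degree $2$, the Hessian of every quadratic form in $V_{\bd}$ is the Hessian at $p_j$ of an element of $L$. Since $d_1+\dots+d_r\geq2$, there are nonzero such forms, so $L\neq0$ and $\dim T<N$. Now set $c=N-s$. If $d_r\geq2$ or $n_r\leq cm$, then Lemmas \ref{quadrics} and \ref{hessian} show that $X$ is not $(h,s)$-tangentially weakly defective.

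Conversely, let $d_r=1$ and $n_r>cm$, and put $p_1=0$. Every $F\in L$ can be written as
$$
F=A_0(x)+\sum_{b=1}^{n_r}A_b(x)y_b,
$$
with $A_0$ singular at $0$ and $A_b(0)=0$ for all $b$. On the subspace $\{x=0\}$ the polynomials $F$ and $\partial F/\partial y_b$ vanish, while the $m$ derivatives $\partial F/\partial x_a$ restrict to linear forms in $y$. So any $c$ elements of $L$ are simultaneously singular along a linear space through $p_1$ of dimension at least $n_r-cm>0$.
\end{proof}

\section{On the numerical bounds for Segre-Veronese varieties}\label{sec-SV}
To deduce Theorems \ref{main1} and \ref{main2} we compare $\beta$ with the function $h_q$.

\begin{Lemma}\label{count}
If $2\leq e\leq d_i$, then $\beta\geq h_{n_i+1}(e-1)\prod_{j\neq i}\binom{n_j+k_j}{n_j}$.
\end{Lemma}
\begin{proof}
Set $B(t)=t(t+1)\cdots(t+n_i-1)/n_i!$, and fix a variable $z$ in the $i$-th block. The number of monomials of $V_{\bk}$ divisible by $z$ is $B(k_i)\prod_{j\neq i}\binom{n_j+k_j}{n_j}$. Among them only $z$ has degree one. Replacing it by $1$, we see that this number is at most $\beta$.

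We have $B(1)=1$ and, for $t\geq1$,
$$
\frac{B(2t)}{B(t)}=\prod_{a=0}^{n_i-1}\frac{2t+a}{t+a}\geq\prod_{a=0}^{n_i-1}\frac{2+a}{1+a}=n_i+1.
$$
So $B(2^\mu)\geq(n_i+1)^\mu$. The polynomial $B$ has nonnegative coefficients and no constant term, hence it is increasing and superadditive for $t\geq0$. Writing $\lfloor e/2\rfloor=\sum_{\mu\in M}2^\mu$ we get
$$
B(k_i)\geq B(\lfloor e/2\rfloor)\geq\sum_{\mu\in M}B(2^\mu)\geq h_{n_i+1}(e-1),
$$
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In (i) we have $k_2\geq1$, so $\binom{n_2+k_2}{n_2}\geq n_2+1\geq n_1+1$. Lemma \ref{count} with $i=1$ and $e=d$ gives
$$
\beta\geq(n_1+1)\,h_{n_1+1}(d-1)\geq(n_1+1)^{\lfloor\log_2d\rfloor},
$$
because the leading binary term of $\lfloor d/2\rfloor$ is $2^{\lfloor\log_2d\rfloor-1}$. Since $d_r\geq2$, Theorem \ref{main} with $s=N-1$ yields (i).

The other parts follow from Theorem \ref{main} with $h=1$. For (ii) take $s=N-1$. In (iii) we have $r\geq2$, $m\geq1$ and $\prod_{i=2}^r\binom{n_i+d_i}{n_i}\leq N$, so $(N-s)m\geq n_rm^2\geq n_r$. In (iv) we have $m=1$ and $N=d_1(n_2+1)+n_2$, so the inequality $n_2>(N-s)m$ reads $s>d_1(n_2+1)$.
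\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $d=0$ the statement is empty. Otherwise $d_2,\dots,d_r\geq2$, and Lemma \ref{count} with $i=2$ and $e=d+1$ gives $\beta\geq h_{n_2+1}(d)$. By Theorem \ref{main}, for $h\leq h_{n_2+1}(d)$ the variety $X$ is not $h$-defective, not $h$-tangentially weakly defective, and not even $h$-weakly defective. Identifiability follows from the criterion recalled in Section \ref{sec-prel}.
\end{proof}

\begin{Remark}
For $\bn=(2,2)$ and $\bd=(4,4)$ the bound in Theorem \ref{main1}(i) is $9$, while $\beta=32$. The bound $\beta$ is sometimes optimal. In the well known case $\bn=(1,1)$, $\bd=(2,2a)$ we have $\beta=2a$ and $N+1=3(2a+1)$. Any $2a+1$ points lie on a curve of bidegree $(1,a)$, whose double is singular at all of them. So $X$ is $(\beta+1)$-defective.
\end{Remark}

\begin{Remark}\label{printed}
The statements printed in the introduction of \cite{FCM20} need the corrections made above, for the following reasons.
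\begin{itemize}
\item[-] Theorem \ref{main1}(i) is false for $r=1$. The only plane quartic singular at five general points is the double conic. So for $\bn=(2)$ and $\bd=(4)$ the variety $X$ is $5$-defective and $5$-weakly defective, although $5\leq3^2$. Theorem \ref{main} does hold for $r=1$.
\item[-] For $d=1$ the conclusion of Theorem \ref{main1}(i) fails precisely for the varieties listed in (ii), for instance when $\bn=(1,2)$ and $\bd=(2,1)$.
\item[-] Theorem \ref{main1}(iv) is stated here as in \cite[Proposition 4.14]{FCM20}, and it is false with the degrees interchanged. For $\bn=\bd=(1,2)$ we have $N=11$, and by (ii) the variety is not $(1,10)$-tangentially weakly defective, although $10>2\cdot3$.
\item[-] In Theorem \ref{main2} the minimum has to be taken over $i\geq2$, since otherwise $d=0$ and the statement is empty.
\end{itemize}
\end{Remark}

\begin{thebibliography}{ABGO24}

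\bibitem[ABGO24]{ABGO24}
H.~Abo, M.~C. Brambilla, F.~Galuppi, and A.~Oneto, \emph{Non-defectivity of Segre-Veronese varieties}, arXiv:2406.20057, 2024.

\bibitem[Bal24]{Ba24}
E.~Ballico, \emph{On the non-defectivity of Segre-Veronese embeddings}, Math. Z. \textbf{308} (2024).

\bibitem[BBC18]{BBC18}
E.~Ballico, A.~Bernardi, and L.~Chiantini, \emph{On the dimension of contact loci and the identifiability of tensors}, Ark. Mat. \textbf{56} (2018), arXiv:1706.02746.

\bibitem[BIK15]{BIK15}
G.~Blekherman, S.~Iliman, and M.~Kubitzke, \emph{Dimensional differences between faces of the cones of nonnegative polynomials and sums of squares}, Int. Math. Res. Not. (2015), arXiv:1305.0642.

\bibitem[CC02]{CC02}
L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem[CM23]{CM23}
A.~Casarotti and M.~Mella, \emph{From non-defectivity to identifiability}, J. Eur. Math. Soc. \textbf{25} (2023), arXiv:1911.00780.

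\bibitem[CO12]{CO12}
L.~Chiantini and G.~Ottaviani, \emph{On generic identifiability of 3-tensors of small rank}, SIAM J. Matrix Anal. Appl. \textbf{33} (2012), 1018--1037.

\bibitem[COV14]{COV14}
L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{An algorithm for generic and low-rank specific identifiability of complex tensors}, SIAM J. Matrix Anal. Appl. \textbf{35} (2014), arXiv:1403.4157.

\bibitem[FCM20]{FCM20}
A.~Barbosa Freire, A.~Casarotti, and A.~Massarenti, \emph{On tangential weak defectiveness and identifiability of projective varieties}, arXiv:2002.09915, 2020.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem[IK99]{IK99}
A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics, vol. 1721, Springer, Berlin, 1999.

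\bibitem[KB09]{KB09}
T.~G. Kolda and B.~W. Bader, \emph{Tensor decompositions and applications}, SIAM Rev. \textbf{51} (2009), 455--500.

\bibitem[Mel06]{Me06}
M.~Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5523--5538.

\bibitem[MM24]{MM24}
A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. \textbf{173} (2024), arXiv:2210.13524.

\bibitem[MMS18]{MMS18}
A.~Massarenti, M.~Mella, and G.~Staglian\`o, \emph{Effective identifiability criteria for tensors and polynomials}, J. Symbolic Comput. \textbf{87} (2018), arXiv:1703.02637.

\bibitem[Ter11]{Te11}
A.~Terracini, \emph{Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha dimensione minore dell'ordinario}, Rend. Circ. Mat. Palermo \textbf{31} (1911), 392--396.

\bibitem[WZ94]{WZ94}
J.~Weyman and A.~Zelevinsky, \emph{Multiplicative properties of projectively dual varieties}, Manuscripta Math. \textbf{82} (1994), 139--148.

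\end{thebibliography}
\end{document}
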